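\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\R}{\mathbb{R}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lemme}[thm]{Lemma}
\newtheorem{rem}{Remark}[section]

\title{On the well-posedness of the transport-Stokes system by duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This note gives a short proof of Mecherbet's global existence and uniqueness
theorem for the transport-Stokes system with $L^1\cap L^\infty$ initial
density. We test the transport equation against the solution of a backward
transport equation. The resulting identity yields the conservation of volume,
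the representation of weak solutions by the flow and, since the Stokes operator
is symmetric, a contraction on any time interval. The only estimate needed on
the Stokes equations is the Lipschitz bound for the velocity. No sign or moment
condition is imposed on the density.
\end{abstract}
\maketitle

\section{Introduction}
We consider a cloud of small particles settling in a viscous fluid when all
inertial effects are negligible. In a suitable moving frame and with normalized
constants, the particle density $\rho$ and the velocity and pressure $(u,p)$ of
the fluid obey
\begin{equation}\label{TS}
\left\{
\begin{array}{rcll}
\partial_t \rho+\div(\rho u) &=& 0,& \text{on } \R^+\times\R^3,\\
-\Delta u+\nabla p &=& -\rho e_3,& \text{on } \R^+\times\R^3,\\
\div u &=& 0,& \text{on } \R^+\times\R^3,\\
\lim\limits_{|x|\to\infty} u &=& 0,& \text{on } \R^+,\\
\rho(0,\cdot) &=& \rho_0,& \text{on } \R^3,
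\end{array}
\right.
\end{equation}
where $e_3=(0,0,1)$. The system was obtained from the particle dynamics in
\cite{Hofer,M19}.

H\"ofer \cite{Hofer} solved the Cauchy problem for regular decaying data. In
order to treat droplets, Mecherbet \cite[Theorem 2.1]{M21} proved global
existence and uniqueness for densities in $L^1\cap L^\infty$ with finite first
moment. H\"ofer and Schubert \cite{HS} obtained a similar result without the
moment condition. Later, Mecherbet and Sueur \cite{MS} reached $L^1\cap L^q$
for $q\geq3$, and Inversi \cite{Inversi} constructed Lagrangian solutions for
$L^1$ data and proved uniqueness in a refinement of $L^3$. We refer to Leblond
\cite{Leblond} for bounded domains and the strip, and to Cobb \cite{Cobb} for
fractional Stokes operators.

The usual proof has two layers. The first is linear: a density in
$L^1\cap L^\infty$ generates a Lipschitz velocity, and a Lipschitz velocity
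transports the density along its flow. The second consists of two stability
estimates, one for each equation, which measure how the velocity depends on the
density and how the density depends on the velocity.

In this note we show that the second layer needs no separate work. The
stability of the Stokes equations is the adjoint of the Lipschitz bound. The
stability of the transport equation is contained in the identity which proves
uniqueness for the linear problem. Once the linear facts are written in this
form, the contraction estimate takes three lines.

\section{Statement of the main result}
\subsection{Global existence and uniqueness}
Fix $T>0$, set $Q=(0,T)\times\R^3$ and $\langle a,b\rangle=\int_Q a\cdot b$.
For functions or vector fields on $\R^3$ we write
$$
\|f\|=\|f\|_{L^1}+\|f\|_{L^\infty},\qquad
\|f\|_{1,\infty}=\max\big(\sup|f|,\Lip f\big).
$$
The spaces $L^\infty(0,T;L^1\cap L^\infty)$ and $L^\infty(0,T;W^{1,\infty})$
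consist of the measurable functions on $Q$ for which the corresponding norm is
essentially bounded in time. In the second space we always take a
representative which satisfies the bound for every $t$.

Given a bounded field $v$, we call $\rho$ a \emph{weak solution with velocity
$v$ and datum $\rho_0$} if
\begin{equation}\label{weak}
\langle\rho,\partial_t\varphi+v\cdot\nabla\varphi\rangle
+\int_{\R^3}\rho_0\,\varphi(0,\cdot)=0
\qquad\text{for all }\varphi\in\mathcal{C}^\infty_c([0,T)\times\R^3).
\end{equation}
A couple $(\rho,u)$ solves \eqref{TS} on $[0,T]$ if \eqref{weak} holds with
$v=u$ and if, for almost every $t$, the field $u(t)$ tends to zero at infinity
and satisfies the Stokes equations in the sense of distributions for some
pressure.

\begin{thm}\label{main}
Let $\rho_0\in L^1(\R^3)\cap L^\infty(\R^3)$. For every $T>0$, system
\eqref{TS} has exactly one solution
$$
(\rho,u)\in L^\infty(0,T;L^1\cap L^\infty)\times L^\infty(0,T;W^{1,\infty}).
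$$
The field $u$ has a unique flow $X$, defined by
\begin{equation}\label{flow}
X(t,s,x)=x+\int_s^t u(\tau,X(\tau,s,x))\,d\tau,\qquad s,t\in[0,T],
\end{equation}
and $X(\cdot,s,\cdot)-\mathrm{id}\in L^\infty(0,T;W^{1,\infty})$ for every
$s$. Each map $X(t,s,\cdot)$ is a $\mathcal{C}^1$ diffeomorphism which
preserves the Lebesgue measure, and
$$
\rho(t,\cdot)=X(t,0,\cdot)\#\rho_0 .
$$
\end{thm}

\begin{rem}
This contains \cite[Theorem 2.1]{M21}, where $\rho_0$ is also assumed to be a
measure with finite first moment. Nonnegativity and finiteness of the first
moment are propagated by the last formula, since $X-\mathrm{id}$ is bounded.
The decay of $u$ is part of the model in \cite{M21}; without it one could add a
constant to $u$ and translate the solution. We do not discuss the surface
evolution equation studied in the second part of \cite{M21}.
\end{rem}

\subsection{Comparison to earlier proofs}
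The proofs in \cite{M21,HS,MS,Inversi} rest on stability in Wasserstein
distances, in the tradition of Dobrushin \cite{Dobrushin} and Hauray
\cite{Hauray}. In \cite{M21,MS} one chooses an optimal transport map, estimates
differences of the singular Oseen kernel at pairs of points, and compares the
flows of two velocity fields. Existence is obtained in \cite{M21} by
regularizing the datum, applying the theorem of \cite{Hofer} and passing to the
limit. One can avoid optimal transport by iterating on flows, as is classically
done for the planar Euler equations \cite{MP}, but the two-point kernel
estimate and the comparison of flows remain. Leblond \cite{Leblond} uses no
kernel. He needs instead a second Stokes estimate, in negative Sobolev spaces,
a short-time control of the maps interpolating between two flows, and a
continuation argument. None of these steps appears below.

The tools we use are classical. Proving uniqueness through the adjoint equation
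is Holmgren's method; for the linear continuity equation see
\cite[Proposition 8.1.7]{AGS}. It has been combined with dual Lipschitz norms
for nonlinear transport problems with regular coefficients, for instance in
\cite{GLM}. The symmetry of the Stokes operator is Lorentz's reciprocal
theorem, and exponential weights in fixed-point arguments go back to Bielecki
\cite{Bielecki}. The closest earlier estimate is the bound of
$\int|u_1-u_2|\rho$ in \cite[Proposition 3.2]{M21}, proved there from the
kernel. Our contribution is to replace both stability estimates by the
observation that the adjoint problem maps a suitable set of test forces into
half of itself.

\section{On the transport-Stokes system}
\subsection{Reminder on the Stokes equations and on flows}
We recall from \cite[Section IV.2]{Galdi} that the fundamental solution of the
Stokes equations in $\R^3$ is
$$
\Phi(x)=\frac1{8\pi}\left(\frac{\mathbb{I}_3}{|x|}
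+\frac{x\otimes x}{|x|^3}\right),\qquad P(x)=\frac{x}{4\pi|x|^3}.
$$
That is, $w=\Phi*f$ and $p=\sum_jP_j*f_j$ satisfy $-\Delta w+\nabla p=f$ and
$\div w=0$ for every $f\in\mathcal{C}^\infty_c$. We set $Sf=\Phi*f$.

\begin{prop}\label{stokes}
There are constants $C,C_0$ such that, for all vector fields
$f,h\in L^1\cap L^\infty$, the field $Sf$ is of class $\mathcal{C}^1$ and
\begin{gather}
\|Sf\|_{1,\infty}\leq C\big(\|f\|_{L^{4/3}}+\|f\|_{L^6}\big)
\leq C_0\|f\|,\label{lip}\\
\int_{\R^3}Sf\cdot h=\int_{\R^3}f\cdot Sh.\label{sym}
\end{gather}
Moreover, $Sf$ is the only Lipschitz field which tends to zero at infinity and
solves the Stokes equations with force $f$.
\end{prop}

\begin{proof}
The kernels $\Phi$, $\nabla\Phi$ and $P$ are smooth away from the origin and
homogeneous of degree $-1$ or $-2$. They are therefore in $L^{6/5}$ on the unit
ball and in $L^4$ outside it, and H\"older's inequality gives \eqref{lip}.
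Approximating $f$ in $L^{4/3}\cap L^6$ by fields in $\mathcal{C}_c^\infty$, we
see that $Sf$ is $\mathcal{C}^1$, tends to zero at infinity and solves the
Stokes equations. Identity \eqref{sym} follows from Fubini's theorem, because
$\Phi$ is even and takes values in symmetric matrices.

If $w$ is the difference of two solutions, then $\curl w$ is bounded and
harmonic, hence constant. Thus $\Delta w=-\curl\curl w=0$, and the decay of $w$
forces $w=0$.
\end{proof}

We use the Cauchy-Lipschitz theorem in the following form
\cite[Chapters 1 and 2]{CL}. If $u$ is measurable and
$\|u(t)\|_{1,\infty}\leq L$ for all $t$, then \eqref{flow} has a unique
solution, and
\begin{equation}\label{group}
X(t,s,X(s,r,x))=X(t,r,x),\qquad \Lip X(t,s,\cdot)\leq e^{L|t-s|}.
\end{equation}
If $u$ and $\nabla u$ are continuous, then $X(t,s,\cdot)$ is $\mathcal{C}^1$.
Note that $X$ is $L$-Lipschitz in $t$. By \eqref{group} it is then Lipschitz in
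$(t,s,x)$.

\subsection{A duality identity for the transport equation}
Let $u$, $L$ and $X$ be as in the previous paragraph. For a scalar function
$g\in L^\infty(0,T;W^{1,\infty})$ we define
\begin{equation}\label{psi}
\psi(s,x)=\int_s^T g(t,X(t,s,x))\,dt .
\end{equation}
This function is Lipschitz on $\overline Q$ and vanishes at $s=T$. By
\eqref{group},
\begin{equation}\label{gradpsi}
|\nabla\psi(s,x)|\leq\int_s^T e^{L(t-s)}\|g(t)\|_{1,\infty}\,dt
\qquad\text{almost everywhere.}
\end{equation}

\begin{prop}[Duality identity]\label{duality}
Let $\rho$ be a weak solution with a bounded velocity $v$ and datum $\rho_0$.
Assume either that $\rho\in L^1(Q)$ and $\rho_0\in L^1(\R^3)$, or that $\rho$
and $\rho_0$ are bounded and $g$ has compact support. Then
\begin{equation}\label{identity}
\langle\rho,g\rangle-\int_Q\rho_0(y)\,g(t,X(t,0,y))\,dy\,dt
=\langle v-u,\rho\nabla\psi\rangle .
\end{equation}
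\end{prop}

\begin{proof}
By \eqref{group} we have
$$
\psi(s,X(s,0,y))=\int_s^T g(t,X(t,0,y))\,dt .
$$
The map $(s,y)\mapsto(s,X(s,0,y))$ is a bi-Lipschitz bijection of
$\overline Q$, so that it preserves null sets, as does its inverse. Hence, by
Rademacher's theorem, we may differentiate in $s$ with the chain rule for
almost every $(s,y)$. We obtain
$$
\partial_s\psi+u\cdot\nabla\psi=-g\qquad\text{almost everywhere in }Q .
$$
If $g$ has compact support, so does $\psi$, since $|X(t,s,x)-x|\leq LT$. In
both cases $\psi$ is admissible in \eqref{weak} by mollification, see Lemma
\ref{test}. Inserting
$\partial_s\psi+v\cdot\nabla\psi=-g+(v-u)\cdot\nabla\psi$ gives
\eqref{identity}.
\end{proof}

The case $v=u$ contains the linear theory.

\begin{coro}\label{transport}
Assume that $\div u=0$ and $\rho_0\in L^1\cap L^\infty$. Then each
$X(t,s,\cdot)$ preserves the Lebesgue measure. The function
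$$
\rho_u(t,\cdot):=\rho_0\circ X(0,t,\cdot)=X(t,0,\cdot)\#\rho_0
$$
satisfies $\|\rho_u(t)\|=\|\rho_0\|$, and it is the only weak solution in
$L^1(Q)$ with velocity $u$ and datum $\rho_0$.
\end{coro}

\begin{proof}
Since $\div u=0$, the constant $1$ is a weak solution with velocity $u$ and
datum $1$. Apply \eqref{identity} to it, with $g(t,x)=\theta(t)\phi(x)$ and
$\theta,\phi\in\mathcal{C}^\infty_c$. This gives
$\int\phi=\int\phi(X(t,0,y))\,dy$ for almost every $t$, hence for every $t$ by
continuity. Thus $X(t,0,\cdot)$ preserves the measure, and by \eqref{group} so
does $X(t,s,\cdot)$. The equality of the two expressions for $\rho_u$ and the
conservation of the norm follow.

For a test function $\varphi$, the change of variable $x=X(t,0,y)$ gives
$$
\langle\rho_u,\partial_t\varphi+u\cdot\nabla\varphi\rangle
=\int_Q\rho_0(y)\,\frac{d}{dt}\big[\varphi(t,X(t,0,y))\big]\,dy\,dt
=-\int_{\R^3}\rho_0\,\varphi(0,\cdot),
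$$
so $\rho_u$ is a weak solution. The same change of variable turns
\eqref{identity} into
\begin{equation}\label{key}
\langle\rho-\rho_u,g\rangle=\langle v-u,\rho\nabla\psi\rangle .
\end{equation}
For $v=u$ the right-hand side vanishes for every $g$, whence $\rho=\rho_u$.
\end{proof}

\subsection{Proof of the main result}
\begin{proof}[Proof of Theorem \ref{main}]
Fix $L>0$ with $L\geq C_0\|\rho_0\|$. We introduce a set of velocities and a
set of test forces,
\begin{align*}
\mathcal{U}&=\{u\in L^\infty(Q;\R^3):\ \div u=0,\
\|u(t)\|_{1,\infty}\leq L\text{ for a.e. }t\},\\
\mathcal{F}&=\{f\in L^1(Q;\R^3):\ \|f(t)\|\leq e^{-3Lt}\text{ for a.e. }t\},
\end{align*}
and we put
$$
d(u,v)=\sup_{f\in\mathcal{F}}\,\langle v-u,f\rangle,\qquad
\Gamma u(t)=-S(\rho_u(t)e_3).
$$

\emph{Step 1: the fixed-point problem.}
The set $\mathcal{F}$ is symmetric, bounded in $L^1(Q)$, and contains a nonzero
multiple of each field in $\mathcal{C}^\infty_c(Q)$. Hence $d$ is a distance on
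$\mathcal{U}$. It is complete. Indeed, $\mathcal{U}$ is bounded and weak-$*$
closed in $L^\infty(Q)$, so a Cauchy sequence $(u_n)$ has a subsequence
$(u_{n_k})$ with a weak-$*$ limit $u\in\mathcal{U}$, and
$d(u_n,u)\leq\liminf_k d(u_n,u_{n_k})\to0$ as $n\to\infty$.

By Corollary \ref{transport} and Proposition \ref{stokes}, the map $\Gamma$
sends every divergence-free field of $L^\infty(0,T;W^{1,\infty})$ into
$\mathcal{U}$. By the same two results, a couple $(\rho,u)$ in the class of the
theorem solves \eqref{TS} if and only if $\div u=0$, $\rho=\rho_u$ and
$u=\Gamma u$. Solutions thus correspond exactly to fixed points of $\Gamma$ in
$\mathcal{U}$.

\emph{Step 2: contraction.}
Let $u,v\in\mathcal{U}$ and $f\in\mathcal{F}$. Set $g(t)=-e_3\cdot Sf(t)$, so
that $\|g(t)\|_{1,\infty}\leq C_0e^{-3Lt}$ by \eqref{lip}, and define $\psi$ by
\eqref{psi} with the flow of $u$. The symmetry \eqref{sym} and the identity
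\eqref{key} give
$$
\langle\Gamma v-\Gamma u,f\rangle=\langle\rho_v-\rho_u,g\rangle
=\langle v-u,\rho_v\nabla\psi\rangle .
$$
By \eqref{gradpsi}, for almost every $s$,
$$
\|\rho_v(s)\nabla\psi(s)\|
\leq C_0\|\rho_0\|\int_s^\infty e^{L(t-s)}e^{-3Lt}\,dt
=\frac{C_0\|\rho_0\|}{2L}\,e^{-3Ls}\leq\frac12\,e^{-3Ls}.
$$
In other words $\rho_v\nabla\psi\in\frac12\mathcal{F}$. Taking the supremum
over $f$, we get
$$
d(\Gamma u,\Gamma v)\leq\tfrac12\,d(u,v).
$$
Banach's fixed-point theorem now gives existence and uniqueness on $[0,T]$.

\emph{Step 3: the flow.}
Existence and uniqueness of $X$, and the bounds on $X-\mathrm{id}$, follow from
\eqref{flow} and \eqref{group}. Corollary \ref{transport} gives the
preservation of the measure and the formula for $\rho$. It remains to check
that $X(t,s,\cdot)$ is $\mathcal{C}^1$.

For $1\leq q<\infty$, the map $t\mapsto\rho_0\circ X(0,t,\cdot)$ is continuous
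with values in $L^q$. This is clear when $\rho_0$ is continuous with compact
support, and it extends by density because composition with $X(0,t,\cdot)$ is
an isometry of $L^q$. By the first inequality in \eqref{lip},
$u=-S(\rho e_3)$ and $\nabla u$ are then continuous on $\overline Q$. Hence
$X(t,s,\cdot)$ and its inverse $X(s,t,\cdot)$ are $\mathcal{C}^1$.
\end{proof}

\begin{rem}
The contraction estimate uses only that $Sf$ is divergence free and satisfies
\eqref{lip} and \eqref{sym}. These properties also hold when $Sf$ is the
no-slip Stokes solution in a bounded $\mathcal{C}^2$ domain
$\Omega\subset\R^3$, extended by zero. Indeed, \eqref{lip} follows from the
$W^{2,6}$ estimate \cite[Theorem IV.6.1]{Galdi}, and both sides of \eqref{sym}
equal $\int_\Omega\nabla Sf:\nabla Sh$. Step 2 therefore applies without change
in the three-dimensional setting of \cite[Theorem 1.1]{Leblond}.
\end{rem}

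\appendix
\section{Proof of a technical lemma}
\begin{lemme}\label{test}
Let $\rho$ satisfy \eqref{weak} with $v$ bounded, and let $\psi$ be Lipschitz
on $\overline Q$ with $\psi(T,\cdot)=0$. Assume either that $\rho$ and $\rho_0$
are integrable, or that they are bounded and $\psi$ has compact support. Then
\eqref{weak} holds with $\varphi=\psi$.
\end{lemme}

\begin{proof}
Extended by zero for $t>T$, the function $\psi$ is bounded and Lipschitz. Take
$\chi\in\mathcal{C}^\infty_c((1,2)\times\R^3)$ with integral one and
$\zeta\in\mathcal{C}^\infty_c(\R^3)$ equal to one near the origin, and set
$$
\varphi_n(t,x)=\zeta\Big(\frac xn\Big)
\int\psi\Big(t+\frac\tau n,x+\frac zn\Big)\chi(\tau,z)\,d\tau\,dz .
$$
Then $\varphi_n\in\mathcal{C}^\infty_c([0,T)\times\R^3)$. These functions and
their first derivatives are uniformly bounded, $\varphi_n\to\psi$ everywhere,
and $\nabla_{t,x}\varphi_n\to\nabla_{t,x}\psi$ at every Lebesgue point of
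$\nabla_{t,x}\psi$ in $Q$. If $\psi$ has compact support, the supports of the
$\varphi_n$ stay in a fixed compact set. In both cases we pass to the limit in
\eqref{weak} by dominated convergence.
\end{proof}

\end{document}
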